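\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\DeclareMathOperator{\Rep}{Re}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\title[GA numbers and zeros of the zeta-function]
{The number of GA numbers and zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caveney, Nicolas and Sondow reformulated the Riemann hypothesis by means of two classes of integers, the GA1 and GA2 numbers. They showed that there are infinitely many proper GA1 numbers, and at most $\exp(c\log X/\log\log X)$ of them up to $X$, but left the true rate of growth open. We prove an unconditional asymptotic formula for the logarithm of this counting function. It shows that the count is $\exp((\log X)^{\Theta+o(1)})$, where $\Theta$ is the supremum of the real parts of the zeros of the Riemann zeta-function, and it gives new criteria for the Riemann hypothesis. We also show that the GA2 numbers have the same exponent if $1/2<\Theta<1$.
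\end{abstract}
\maketitle

\section{Introduction}\label{Sec:Intro}
Let $\sigma(n)$ be the sum of the positive divisors of $n$. \emph{Gronwall's function} is defined by
\[
 G(n)=\frac{\sigma(n)}{n\log\log n}\qquad(n>1).
\]
A composite integer $n$ is a \emph{GA1 number} if $G(n)\geq G(n/p)$ for every prime $p\mid n$. An integer $n>1$ is a \emph{GA2 number} if $G(n)\geq G(an)$ for every positive integer $a$.

In \cite{Gr} Gronwall proved that $\limsup_{n\to\infty}G(n)=e^{C_0}$, where $C_0$ is Euler's constant. Ramanujan \cite{Ra} showed under the Riemann hypothesis that $G(n)<e^{C_0}$ for all large $n$. Robin \cite{Ro} proved that this inequality holds for all $n>5040$ if and only if the Riemann hypothesis is true. Building on Robin's work, Caveney, Nicolas and Sondow \cite{CNS1} found that the Riemann hypothesis holds exactly when $4$ is the only number which is both GA1 and GA2.

In \cite{CNS2} the same authors examined the two classes separately. The GA1 numbers with two prime factors are $4$ and $2p$ for primes $p\geq7$. The others, which have at least three prime factors counted with multiplicity, are called \emph{proper}. The least proper GA1 number is $183783600$. We set
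\[
 Q_1(X)=\#\{n\leq X: n\text{ is a proper GA1 number}\}.
\]
It is shown in \cite[\S5]{CNS2}, by Littlewood's oscillation theorem, that $Q_1(X)\to\infty$. The problem of estimating $Q_1(X)$ is taken up in \cite[\S8]{CNS2}, where the bound
\begin{equation}\label{eq:CNS}
 Q_1(X)\leq\exp\left(\frac{c\log X}{\log\log X}\right)
\end{equation}
is obtained for some $c>0$. Both the improvement of (\ref{eq:CNS}) and a quantitative lower bound were left open, and we know of no later estimate in either direction.

Our purpose is to solve this counting problem. Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of the Riemann zeta-function $\zeta(s)$. With $\vartheta(t)=\sum_{p\leq t}\log p$ we put
\begin{equation}\label{eq:defR}
 R(t)=\vartheta(t)-t+\sqrt{2t},\qquad
 \Delta(x)=\sup_{2\leq t\leq x}R(t),
\end{equation}
and
\begin{equation}\label{eq:defH}
 H(x)=\sup_{\substack{2\leq t\leq x\\ R(t)>0}}
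 R(t)\left(1-\frac{\log R(t)}{\log t}\right).
\end{equation}
Our main result requires no unproved hypothesis.

\begin{Theorem}\label{Thm1}
As $X\to\infty$ we have
\begin{equation}\label{eq:main1}
 \log Q_1(X)=H(\log X)\left(1+O\left(\frac{1}{\sqrt{\log\log X}}\right)\right).
\end{equation}
Moreover,
\begin{equation}\label{eq:main2}
 \lim_{X\to\infty}\frac{\log Q_1(X)}{\Delta(\log X)}=1-\Theta,
 \qquad
 \lim_{X\to\infty}\frac{\log\log Q_1(X)}{\log\log X}=\Theta,
\end{equation}
and $Q_1(X)>\exp(\frac19\sqrt{\log X})$ for all sufficiently large $X$.
\end{Theorem}

Since the Riemann hypothesis says that $\Theta=1/2$, we obtain the following criteria.

\begin{Cor}\label{Cor2}
Each of the conditions {\rm (i)}--{\rm (iii)} implies the other two:
\begin{itemize}
 \item[(i)] The Riemann hypothesis holds.
 \item[(ii)] $\log Q_1(X)\ll\sqrt{\log X}\,(\log\log X)^2$ as $X\to\infty$.
 \item[(iii)] $\log Q_1(X)\sim\frac12\Delta(\log X)$ as $X\to\infty$.
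\end{itemize}
\end{Cor}

The criterion of \cite{CNS1} involves the GA2 property, which is a condition on all multiples of $n$. Corollary \ref{Cor2} involves only the GA1 property, which consists of one inequality for each prime factor of $n$.

Let us outline the proof. To each $t>1$ we attach a colossally abundant number $N(t)$, whose parameter is the slope of the concave function $\log\log t$. Its size is given by $\log N(t)=t+R(t)+o(\sqrt t)$. By concavity, every proper GA1 number $n$ divides $N(\log n)$, and every divisor $n$ of $N(t)$ with $\log n\geq t+\log t$ is a proper GA1 number (see Proposition \ref{Prop:div}). Hence we have to count the complementary divisors $N(t)/n$, whose logarithm is about $R(t)$. This is done by Rankin's method and an explicit construction. To control the errors for \emph{every} large $X$, we need a one-sided oscillation theorem which also locates the large values (see Lemma \ref{Lem:osc}).

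The same tools apply to the number $Q_2(X)$ of GA2 numbers up to $X$. By \cite[\S4]{CNS2}, there are exactly nineteen GA2 numbers if the Riemann hypothesis is true, and infinitely many if it is false. We quantify the second alternative.

\begin{Theorem}\label{Thm3}
If $1/2<\Theta<1$, then
\[
 \lim_{X\to\infty}\frac{\log\log Q_2(X)}{\log\log X}=\Theta.
\]
\end{Theorem}

\begin{Remark}
The main theorem of the preprint \cite{OAI} states that $\zeta(s)\neq0$ for $\Rep(s)>7/8$. Given that result, the first limit in (\ref{eq:main2}) is at least $1/8$, and Theorem \ref{Thm3} covers every case in which there are infinitely many GA2 numbers. Our proofs do not use \cite{OAI}.

Littlewood's theorem \cite[Theorem 34]{In} shows that $\Delta(x)/\sqrt x$ is unbounded. Hence the factor $(\log\log X)^2$ in Corollary \ref{Cor2} (ii) cannot be replaced by a constant.
\end{Remark}

In \S\ref{Sec:CA} we introduce $N(t)$ and compare it with $G$. In \S\ref{Sec:GA} we translate the GA properties into divisibility relations. The sizes of $\Delta(x)$ and $H(x)$ are determined in \S\ref{Sec:osc}, and divisors of $N(t)$ are counted in \S\ref{Sec:count}. Theorem \ref{Thm1} and Corollary \ref{Cor2} are proved in \S\ref{Sec:pf1}, and Theorem \ref{Thm3} in \S\ref{Sec:pf3}.

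\subsection*{Notation and Conventions}
\begin{itemize}
\item Primes are denoted by $p$, and $v_p(n)$ is the exponent of $p$ in $n$. We write $A(n)=\sigma(n)/n$.
\item Sums over $\rho=\beta+i\gamma$ are taken over the nontrivial zeros of $\zeta(s)$, with multiplicity.
\item We put $\psi(t)=\sum_{p^k\leq t}\log p$ and $E(t)=\psi(t)-t$.
\item For $t>1$ and $Y>0$ we put
\[
 h(t,Y)=\frac{Y\log(t/Y)}{\log t},\qquad h(t,0)=0.
\]
Thus the expression in (\ref{eq:defH}) is $h(t,R(t))$.
\item Implied constants, and the meaning of ``large'', may depend on the zeros of $\zeta(s)$ and on parameters which have been fixed. We make no claim of effectivity.
\end{itemize}
We use the following classical facts for $t\geq2$ (see \cite[Theorems 23, 28 and 30]{In}):
\begin{gather}
 E(t)\ll t\exp(-c_1\sqrt{\log t}),\qquad E(t)\ll t^{\Theta}(\log t)^2,\label{eq:PNT}\\
 \int_0^tE(u)\,du=-\sum_{\rho}\frac{t^{\rho+1}}{\rho(\rho+1)}+O(t).\label{eq:explicit}
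\end{gather}
Here $c_1>0$ is a constant, and the series converges absolutely. The prime number theorem also gives
\begin{equation}\label{eq:RE}
 R(t)=E(t)+(\sqrt2-1+o(1))\sqrt t.
\end{equation}

\section{Colossally abundant numbers}\label{Sec:CA}
A positive integer is \emph{colossally abundant with parameter $\varepsilon>0$} if it maximizes $A(n)n^{-\varepsilon}$. The theory of these numbers is due to Ramanujan \cite{Ra}, Alaoglu and Erd\H{o}s \cite{AE}, and Erd\H{o}s and Nicolas \cite{EN}. We derive the few facts that we need in a convenient parametrization.

For real $z>1$ and integers $k\geq1$ let
\[
 F(z,k)=\frac{1}{\log z}\log\left(1+\frac{1}{z+z^2+\cdots+z^k}\right).
\]
This is strictly decreasing in each variable, and
\begin{equation}\label{eq:ratio}
 A(p^k)/A(p^{k-1})=p^{F(p,k)}.
\end{equation}

\begin{Definition}
For $t>1$ we put
\begin{gather*}
 \varepsilon(t)=\frac{1}{t\log t},\qquad
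 a_p(t)=\#\{k\geq1:F(p,k)\geq\varepsilon(t)\},\\
 N(t)=\prod_pp^{a_p(t)},\qquad D(t)=\log N(t)-t.
\end{gather*}
\end{Definition}
Since $F(p,k)\leq1/(p^k\log p)$, we have
\begin{equation}\label{eq:pk}
 1\leq k\leq a_p(t)\quad\Longrightarrow\quad p^k\leq2t\log t.
\end{equation}
In particular $N(t)$ is a finite product.

\begin{Lemma}\label{Lem:N}
The numbers $N(t)$ have the following properties:
\begin{enumerate}
\item If $1<s\leq t$, then $N(s)\mid N(t)$.
\item $N(t)$ is colossally abundant with parameter $\varepsilon(t)$.
\item Every prime $p\leq t-1$ divides $N(t)$, and no prime $p\geq t$ does.
\item $D(t)=R(t)+O(\sqrt t/\log t)$ for $t\geq2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Claim (1) holds because $\varepsilon(t)$ decreases. By (\ref{eq:ratio}),
\[
 \log\bigl(A(n)n^{-\varepsilon(t)}\bigr)
 =\sum_p\sum_{k=1}^{v_p(n)}\bigl(F(p,k)-\varepsilon(t)\bigr)\log p.
\]
For $n=N(t)$ the sum consists of all the nonnegative terms and no others, which proves (2). Claim (3) follows from
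\[
 \frac{1}{(p+1)\log p}<F(p,1)<\frac{1}{p\log p}.
\]

For (4) we may take $t$ large. We write
\[
 \log N(t)=\sum_{k\geq1}\ \sum_{p:\,F(p,k)\geq\varepsilon(t)}\log p.
\]
By (3), the term $k=1$ is $\vartheta(t)+O(\log t)$. The term $k=2$ is $\vartheta(z)$, where $F(z,2)=\varepsilon(t)$. This equation gives $z^2\log z=(1+O(1/z))\,t\log t$. Taking logarithms, we get $\log z\sim\frac12\log t$, so that $z^2\asymp t$ and $\log z=\frac12\log t+O(1)$. Hence $z^2=2t(1+O(1/\log t))$, and the prime number theorem yields
\[
 \vartheta(z)=\sqrt{2t}+O(\sqrt t/\log t).
\]
By (\ref{eq:pk}), the terms $k\geq3$ contribute $O((t\log t)^{1/3}\log t)$ in total.
\end{proof}

By Lemma \ref{Lem:N} (4), (\ref{eq:PNT}) and (\ref{eq:RE}), we can fix $c_2>0$ such that for all large $t$
\begin{equation}\label{eq:RDbound}
 |R(t)|+|D(t)|+\sqrt t\leq t\exp(-c_2\sqrt{\log t}),\qquad
 |R(t)|+|D(t)|\ll t^{\Theta}(\log t)^2.
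\end{equation}

The rest of this section is used only for Theorem \ref{Thm3}. We replace the concave function $\log\log t$ by its tangent lines. This transfers large values of a linear expression in the primes to $G$ without a quadratic error term. Akatsuka \cite[\S7]{Ak} uses a tangent inequality in this way for sums of $\kappa$-th powers of divisors; for related convexity arguments see \cite{Ro} and \cite[Lemma 6]{CNS2}. For $t>1$ put
\[
 w(t)=-\varepsilon'(t)=\frac{1+\log t}{t^2(\log t)^2},\qquad
 K(t)=-\int_t^{\infty}w(u)D(u)\,du.
\]
The integral converges absolutely by (\ref{eq:RDbound}).

\begin{Lemma}\label{Lem:tangent}
There is a real constant $B$ with the following properties:
\begin{enumerate}
\item $\log G(n)\leq B+K(\log n)$ for every integer $n\geq3$.
\item $\log G(qN(t))\geq B+K(t)-\varepsilon(t)\log q$ for every $t\geq4$ and every integer $q\geq1$.
\end{enumerate}
\end{Lemma}
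\begin{proof}
For $n\geq1$ and $t>1$ let
\[
 \Phi(n,t)=\log A(n)-\log\log t-\varepsilon(t)(\log n-t).
\]
The function $\log\log t$ is concave with derivative $\varepsilon(t)$. Therefore
\begin{equation}\label{eq:tangent}
 \Phi(n,t)\leq\Phi(n,\log n)=\log G(n)\qquad(n\geq3).
\end{equation}
By Lemma \ref{Lem:N} (2) we have $\Phi(N(t),t)=\max_n\Phi(n,t)$. On a compact interval $N(t)$ takes finitely many values, so this maximum is continuous in $t$. On an interval where $N(t)$ is constant, its derivative is $w(t)D(t)$. Hence $\Phi(N(t),t)=B+K(t)$ for some constant $B$.

Claim (1) now follows from the equality in (\ref{eq:tangent}). Claim (2) follows from the inequality in (\ref{eq:tangent}), since $N(t)\geq6$ and $A(qN(t))\geq A(N(t))$.
\end{proof}

\section{GA numbers as divisors and multiples of $N(t)$}\label{Sec:GA}
The first two parts of the next proposition are variants of arguments in \cite[\S\S5--6]{CNS2}. For counting, the point is that the necessary condition and the sufficient condition nearly coincide.

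\begin{Proposition}\label{Prop:div}
The following statements hold:
\begin{enumerate}
\item If $n$ is a proper GA1 number, then $n\mid N(\log n)$.
\item If $t\geq3$, $n\mid N(t)$ and $\log n\geq t+\log t$, then $n$ is a proper GA1 number.
\item If $n\geq3$ is a GA2 number, then $N(\log n)\mid n$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Suppose that $k=v_p(m)\geq1$ and $m/p\geq3$. Then $G(m)$ and $G(m/p)$ are positive, and (\ref{eq:ratio}) gives
\begin{equation}\label{eq:step}
 \log\frac{G(m)}{G(m/p)}
 =\int_{\log(m/p)}^{\log m}\bigl(F(p,k)-\varepsilon(u)\bigr)\,du.
\end{equation}
The integrand is strictly increasing in $u$.

For (1), let $p\mid n$. We have $n/p\geq4$ because $n$ is proper. The integral (\ref{eq:step}) with $m=n$ is nonnegative, so the integrand is positive at the upper endpoint. Thus $F(p,v_p(n))>\varepsilon(\log n)$, and so $v_p(n)\leq a_p(\log n)$.

For (2), every prime factor $p$ of $n$ is less than $t$ by Lemma \ref{Lem:N} (3). Since $\log n>2\log t$, the number $n$ has at least three prime factors counted with multiplicity. Also $\log(n/p)>t$ and $F(p,v_p(n))\geq\varepsilon(t)$. Hence the integrand in (\ref{eq:step}) with $m=n$ is positive, and $G(n)>G(n/p)$.

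For (3), take any prime $p$ and put $m=np$. The integral is nonpositive, so the integrand is negative at the lower endpoint. This means $F(p,v_p(n)+1)<\varepsilon(\log n)$, that is, $a_p(\log n)\leq v_p(n)$.
\end{proof}

\section{Large values of sums over zeros}\label{Sec:osc}
Landau's oscillation theorem gives large values along some sequence, which might be very sparse. We need a large value at every scale. Results of this kind are known, notably from Kaczorowski and Pintz \cite{KP}. We include a short proof of the case we use, based on the Gaussian weight familiar from the work of Tur\'an and Pintz.

\begin{Lemma}\label{Lem:osc}
Let $r(s)$ be either $-1/(s(s+1))$ or $1/(s(1-s))$, and put $f(t)=\sum_{\rho}r(\rho)t^{\rho}$ for $t>0$. Fix $\delta\in(0,\frac12)$. Then for every large $x$ there is $t\in[x^{1-\delta},x]$ with $f(t)\geq x^{\Theta-\delta}$.
\end{Lemma}
\begin{proof}
Since $\sum_\rho|r(\rho)|<\infty$ and the zeros occur in conjugate pairs, $f$ is continuous and real-valued, and $f(t)\ll1+t$. Put $\tau=\delta/3$. For $\eta>0$ let
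\[
 \lambda_{\rho}=\Rep(\rho+\eta\rho^2)=\beta+\eta(\beta^2-\gamma^2).
\]
Distinct zeros in the upper half-plane give distinct affine functions of $\eta$. Their values are therefore pairwise distinct for all but countably many $\eta$. We fix such an $\eta\in(0,\tau^2/16]$, so small that $\lambda_\rho>\Theta-\tau$ for some $\rho$.

As $|\gamma|\to\infty$ we have $\lambda_\rho\to-\infty$. Hence $\lambda=\max_\rho\lambda_\rho$ is attained at just one conjugate pair $\beta_0\pm i\gamma_0$, and the values at the other zeros are bounded away from $\lambda$. Every zero has $|\gamma|>1$, so $0<\Theta-\tau<\lambda\leq1$.

For $u>0$, termwise integration gives
\begin{equation}\label{eq:gauss}
\begin{aligned}
 \frac{1}{\sqrt{4\pi\eta u}}\int_{-\infty}^{\infty}
 f(e^{u+v})e^{-v^2/(4\eta u)}\,dv
 &=\sum_{\rho}r(\rho)e^{u(\rho+\eta\rho^2)}\\
 &=be^{\lambda u}\bigl(\cos(\gamma_0(1+2\eta\beta_0)u+\phi)+o(1)\bigr)
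\end{aligned}
\end{equation}
as $u\to\infty$, with constants $b>0$ and $\phi\in\mathbb{R}$. If $|v|>\tau u$, then
\[
 \frac{v^2}{8\eta u}\geq\frac{2|v|}{\tau}\geq u+|v|.
\]
Since $f(e^{u+v})\ll e^{u+|v|}$, this range contributes $O(1)$ to the left-hand side of (\ref{eq:gauss}).

Let $u$ be the largest number not exceeding $(\log x)/(1+\tau)$ at which the cosine equals $1$. Then $u=(\log x)/(1+\tau)+O(1)$. The Gaussian weight has total mass $1$, so for large $x$ there is $v\in[-\tau u,\tau u]$ with $f(e^{u+v})\geq\frac12be^{\lambda u}$. The number $t=e^{u+v}$ satisfies
\[
 x^{1-2\tau}\ll t\leq x,\qquad
 f(t)\gg x^{\lambda/(1+\tau)}\geq x^{\Theta-2\tau}.
\]
As $2\tau<\delta$, the lemma follows.
\end{proof}

\begin{Proposition}\label{Prop:H}
As $x\to\infty$ we have
\[
 \Delta(x)=x^{\Theta+o(1)},\qquad H(x)=x^{\Theta+o(1)},\qquad
 \frac{H(x)}{\Delta(x)}\to1-\Theta.
\]
Furthermore, $H(x)\geq0.114\sqrt x$ for all large $x$.
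\end{Proposition}
\begin{proof}
The upper bound $\Delta(x)\ll x^{\Theta}(\log x)^2$ follows from (\ref{eq:RDbound}). For the lower bound, note that $\Delta(x)\geq R(2)>0$. By (\ref{eq:explicit}) and (\ref{eq:RE}), for $t\leq x$ and $t\to\infty$,
\begin{equation}\label{eq:mean}
 \Delta(x)\geq\frac1t\int_2^tR(u)\,du
 =-\sum_{\rho}\frac{t^{\rho}}{\rho(\rho+1)}
 +\left(\frac23(\sqrt2-1)+o(1)\right)\sqrt t.
\end{equation}
If $\Theta>1/2$, then Lemma \ref{Lem:osc} gives $\Delta(x)\geq x^{\Theta-o(1)}$. If $\Theta=1/2$, then
\[
 \sum_\rho\frac{1}{|\rho(\rho+1)|}\leq\sum_{\rho}\frac{1}{|\rho|^2}
 =2+C_0-\log4\pi<0.0462
\]
(see \cite[Chapter 12]{Da}), whereas $\frac23(\sqrt2-1)>0.2761$. Taking $t=x$ in (\ref{eq:mean}), we find in this case that
\begin{equation}\label{eq:RHlower}
 \Delta(x)\geq0.229\sqrt x
\end{equation}
for large $x$. Thus $\Delta(x)=x^{\Theta+o(1)}$ in both cases.

Choose $t\in[2,x]$ with $R(t)\geq\Delta(x)-1$. Then $t\to\infty$ with $x$, and (\ref{eq:RDbound}) gives
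\begin{equation}\label{eq:Hlower}
 H(x)\geq h(t,R(t))\geq(\Delta(x)-1)\max\left\{\frac1{\log x},\ 1-\Theta-o(1)\right\}.
\end{equation}
In the other direction, the values of $t$ with $0<R(t)<1$ contribute $O(1)$ to (\ref{eq:defH}). Suppose that $R(t)\geq1$ and $t\leq x$. The function $h(x,\cdot)$ increases on $[0,x/e]$, and $\Delta(x)=o(x)$. Hence for large $x$
\[
 h(t,R(t))\leq h(x,R(t))\leq h(x,\Delta(x))=(1-\Theta+o(1))\Delta(x).
\]
Together with (\ref{eq:Hlower}), this proves both asymptotic assertions about $H(x)$. The last assertion follows from $H(x)=x^{\Theta+o(1)}$ if $\Theta>1/2$, and from (\ref{eq:RHlower}) and $H(x)\sim\frac12\Delta(x)$ if $\Theta=1/2$.
\end{proof}

\section{Divisors of colossally abundant numbers}\label{Sec:count}
We first bound the number of small divisors of $N(t)$ by Rankin's method.

\begin{Lemma}\label{Lem:upper}
Let $t$ be large and $t^{1/3}\leq Y\leq t\exp(-c_2\sqrt{\log t})$. Then
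\[
 \log\#\{d\mid N(t):\log d\leq Y\}\leq h(t,Y)+O\left(\frac{Y}{\log t}\right).
\]
\end{Lemma}
\begin{proof}
Put $\alpha=\log(t/Y)/\log t$. Then $c_2/\sqrt{\log t}\leq\alpha\leq2/3$, $t^{1-\alpha}=Y$ and $\alpha Y=h(t,Y)$. By Lemma \ref{Lem:N} (3), the number of divisors in question is at most
\[
 e^{\alpha Y}\sum_{d\mid N(t)}d^{-\alpha}
 \leq e^{h(t,Y)}\prod_{p\leq t}(1-p^{-\alpha})^{-1}.
\]
Each factor is at most $(1-2^{-\alpha})^{-1}\ll\sqrt{\log t}$. Thus the primes $p\leq t^{1/4}$ contribute $O(t^{1/4}\log\log t)=O(Y/\log t)$ to the logarithm of the product.

For $p>t^{1/4}$ we have $p^{-\alpha}\leq1/2$. The prime counting function satisfies $\pi(u)\ll u/\log t$ on $[t^{1/4},t]$. By partial summation, these primes contribute at most
\[
 2\sum_{t^{1/4}<p\leq t}p^{-\alpha}
 \ll\frac{t^{1-\alpha}}{(1-\alpha)\log t}\ll\frac{Y}{\log t}.\qedhere
\]
\end{proof}

Next we construct a matching number of GA1 numbers.

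\begin{Lemma}\label{Lem:lower}
Let $t$ be large and suppose that $Y=D(t)\geq t^{1/3}$. Then
\[
 \log Q_1\bigl(e^{t+2\log t}\bigr)\geq h(t,Y)-O\left(\frac{Y}{\log t}\right).
\]
\end{Lemma}
\begin{proof}
Let $\mathcal P$ be the set of primes in $(t/2,t-1]$, and put $j=\lfloor Y/\log t\rfloor-1$. We have $\#\mathcal P\geq t/(3\log t)$. Since $Y=o(t)$ by (\ref{eq:RDbound}), we also have $1\leq j\leq\#\mathcal P$. Let $p_1<\cdots<p_m$ be the primes up to $t/2$. For a subset $\mathcal S\subseteq\mathcal P$ with $j$ elements we define
\[
 n_i=\frac{N(t)}{p_1\cdots p_i\prod_{p\in\mathcal S}p}\qquad(0\leq i\leq m).
\]
These are divisors of $N(t)$ by Lemma \ref{Lem:N} (3). They satisfy
\[
 \log n_0\geq t+Y-j\log t\geq t+\log t,\qquad
 \log n_m\leq t+Y-\vartheta(t/2)<t.
\]
Consecutive values of $\log n_i$ differ by less than $\log t$. Hence the last index $i$ with $\log n_i\geq t+\log t$ also satisfies $\log n_i<t+2\log t$. By Proposition \ref{Prop:div} (2), this $n_i$ is a proper GA1 number.

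The set $\mathcal S$ consists of the primes greater than $t/2$ which divide $N(t)/n_i$. So different sets give different GA1 numbers, and
\[
 \log Q_1\bigl(e^{t+2\log t}\bigr)\geq\log\binom{\#\mathcal P}{j}
 \geq j\log\frac{\#\mathcal P}{j}
 \geq\left(\frac{Y}{\log t}-2\right)\log\frac{t}{3Y}.
\]
The last expression is $h(t,Y)+O(Y/\log t)$, because $Y\geq t^{1/3}$.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{Sec:pf1}
Put $x=\log X$ and let $x$ be large. We will use repeatedly that $H(x)\gg\sqrt x$, by Proposition \ref{Prop:H}.

\begin{proof}[Proof of the upper bound in {\rm (\ref{eq:main1})}]
There are at most $\exp(x^{1/3})$ integers $n$ with $\log n\leq x^{1/3}$. Every other $n\leq X$ satisfies $t-1<\log n\leq t$ for some $t\in\{x,x-1,x-2,\ldots\}$ with $t>x^{1/3}$. There are at most $x$ such values of $t$. Fix one of them.

If $n$ is a proper GA1 number in this range, then $n\mid N(t)$ by Proposition \ref{Prop:div} (1) and Lemma \ref{Lem:N} (1). By Lemma \ref{Lem:N} (4), the divisor $d=N(t)/n$ satisfies
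\[
 \log d<D(t)+1\leq Y,\qquad\text{where}\quad
 Y=\max\{R(t),0\}+\frac{C\sqrt t}{\log t}
\]
and $C>0$ is a suitable constant. By (\ref{eq:RDbound}), this $Y$ lies in the range of Lemma \ref{Lem:upper}. Moreover
\[
 \frac{Y}{\log t}=\frac{h(t,Y)}{\log(t/Y)}\ll\frac{h(t,Y)}{\sqrt{\log x}}.
\]
The function $h(t,\cdot)$ is concave and vanishes at $0$, so it is subadditive. Also $h(t,y)\leq y$ for $y\geq1$. Therefore
\[
 h(t,Y)\leq H(x)+\frac{C\sqrt t}{\log t}
 \leq H(x)\left(1+O\left(\frac{1}{\log x}\right)\right).
\]
Applying Lemma \ref{Lem:upper} and summing over $t$, we obtain
\[
 Q_1(X)\leq\exp(x^{1/3})+x\exp\left(H(x)+O\left(\frac{H(x)}{\sqrt{\log x}}\right)\right).
\]
This gives the upper bound.
\end{proof}

\begin{proof}[Proof of the lower bound in {\rm (\ref{eq:main1})}]
Choose $t\in[2,x]$ with $R(t)>0$ and $h(t,R(t))\geq H(x)-1$. For large $x$ this forces $R(t)\geq1$, and so $R(t)\geq h(t,R(t))\gg\sqrt x$. In particular $t\gg\sqrt x$.

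Put $s=t-2\log t$. Since $\vartheta(t)-\vartheta(s)\ll(\log t)^2$, Lemma \ref{Lem:N} (4) gives
\[
 D(s)=R(t)+O\left(\frac{\sqrt t}{\log t}\right)
 =R(t)\left(1+O\left(\frac1{\log x}\right)\right).
\]
Thus $D(s)\geq s^{1/3}$. As $s+2\log s\leq x$, Lemma \ref{Lem:lower} yields
\[
 \log Q_1(X)\geq\frac{D(s)}{\log s}\left(\log\frac{t}{R(t)}-O(1)\right).
\]
By (\ref{eq:RDbound}) we have $\log(t/R(t))\gg\sqrt{\log x}$. Hence the right-hand side is at least
\[
 h(t,R(t))\left(1-O\left(\frac1{\sqrt{\log x}}\right)\right)
 \geq H(x)\left(1-O\left(\frac1{\sqrt{\log x}}\right)\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1} and Corollary \ref{Cor2}]
Formula (\ref{eq:main1}) has now been proved. The other assertions of Theorem \ref{Thm1} follow from it and Proposition \ref{Prop:H}, since $0.114>1/9$.

In Corollary \ref{Cor2}, the first limit in (\ref{eq:main2}) shows that (i) and (iii) are equivalent. Under (i) we have $\Delta(x)\ll\sqrt x(\log x)^2$, which together with (iii) gives (ii). Finally, (ii) and the second limit in (\ref{eq:main2}) give $\Theta\leq1/2$, which is (i).
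\end{proof}

\section{Proof of Theorem \ref{Thm3}}\label{Sec:pf3}
Throughout this section we assume $1/2<\Theta<1$. Then (\ref{eq:RDbound}) implies
\begin{equation}\label{eq:Kupper}
 K(t)\ll t^{\Theta-1}\log t\qquad(t\geq2).
\end{equation}
We fix $\delta$ with $0<3\delta<\min\{\Theta-\frac12,\,1-\Theta\}$. Robin \cite{Ro} showed that a zero off the critical line forces large values of $G$ infinitely often. The next lemma, combined with Lemma \ref{Lem:tangent}, supplies such values at every scale.

\begin{Lemma}\label{Lem:Klarge}
For every large $x$ there is $y\geq x^{1-\delta}$ with $K(y)\geq2x^{\Theta-1-2\delta}$.
\end{Lemma}
\begin{proof}
Put $I(t)=-\int_t^{\infty}D(u)u^{-2}\,du$. We insert $D(u)=E(u)+O(\sqrt u)$, integrate by parts and use (\ref{eq:explicit}). Since $\Theta<1$, the series may be integrated termwise. We obtain
\[
 I(t)=\sum_\rho\frac{t^{\rho-1}}{\rho(\rho+1)}\left(\frac{2}{1-\rho}-1\right)+O(t^{-1/2})
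 =\frac1t\sum_{\rho}\frac{t^{\rho}}{\rho(1-\rho)}+O(t^{-1/2}).
\]
By Lemma \ref{Lem:osc} and $\Theta-\delta>1/2$, there is $t\in[x^{1-\delta},x]$ with $I(t)\geq\frac12x^{\Theta-1-\delta}$.

Now let
\[
 g(u)=\frac{1}{u^2w(u)}=\frac{(\log u)^2}{1+\log u}.
\]
For $u>1$ we have $0<g(u)<\log u$ and $0<g'(u)<1/u$. Since $D(u)u^{-2}=g(u)K'(u)$ almost everywhere, integration by parts and (\ref{eq:Kupper}) give
\[
 I(t)=g(t)K(t)+\int_t^{\infty}g'(u)K(u)\,du.
\]
Let $y$ be a point where $K$ attains its maximum on $[t,x^2]$. Using (\ref{eq:Kupper}) for $u>x^2$, we get
\[
 \tfrac12x^{\Theta-1-\delta}\leq I(t)\leq g(x^2)K(y)+O(x^{2\Theta-2}\log x).
\]
The error term is negligible because $\delta<1-\Theta$. Hence $K(y)\geq x^{\Theta-1-\delta}/(5\log x)$ for large $x$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
We begin with the upper bound. Let $n$ be a GA2 number with $j\leq\log n<j+1$ for an integer $j\geq2$. By Proposition \ref{Prop:div} (3) and Lemma \ref{Lem:N} (1), the quotient $n/N(j)$ is an integer, and it is less than $e^{1-D(j)}$. Therefore
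\[
 Q_2(X)\leq e^2+\sum_{2\leq j\leq\log X}e^{1-D(j)}.
\]
By (\ref{eq:RDbound}) this gives
\begin{equation}\label{eq:Q2upper}
 \log Q_2(X)\ll(\log X)^{\Theta}(\log\log X)^2.
\end{equation}

For the lower bound put $\delta'=3\delta/(1-\Theta)$, and define $x$ by $x^{1+\delta'}=\log X$. Take $y$ as in Lemma \ref{Lem:Klarge}. Let $q$ be any prime with $\log q\leq x^{\Theta-3\delta}$. Then $\varepsilon(y)\log q\leq x^{\Theta-1-2\delta}$, and Lemma \ref{Lem:tangent} (2) gives
\[
 \log G(qN(y))\geq B+x^{\Theta-1-2\delta}.
\]
On the other hand, Lemma \ref{Lem:tangent} (1) and (\ref{eq:Kupper}) show that, uniformly for $n>X$,
\[
 \log G(n)\leq B+O(x^{\Theta-1-3\delta}\log x).
\]
So for large $X$ we have $G(n)<G(qN(y))$ whenever $n>X$. Consequently $G$ attains a maximum on the set of multiples of $qN(y)$, at some $n_q\leq X$. Every multiple of $n_q$ belongs to the same set, so $n_q$ is a GA2 number.

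We have shown that every prime $q\leq\exp(x^{\Theta-3\delta})$ divides a GA2 number not exceeding $X$. An integer up to $X$ has at most $2\log X$ prime factors. Hence
\[
 Q_2(X)\geq\frac{\pi\bigl(\exp(x^{\Theta-3\delta})\bigr)}{2x^{1+\delta'}},
\]
and so
\[
 \liminf_{X\to\infty}\frac{\log\log Q_2(X)}{\log\log X}\geq\frac{\Theta-3\delta}{1+\delta'}.
\]
Letting $\delta\downarrow0$ and recalling (\ref{eq:Q2upper}), we obtain the theorem.
\end{proof}

\end{document}
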